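\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,booktabs,enumitem,hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\age}{age}
\begin{document}
\title{The half-strip condition for reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A $d$-dimensional lattice polytope satisfies the ``half-strip condition'' if every root $z$ of its Ehrhart polynomial has $-d/2\leq\re z\leq d/2-1$. We prove that all $d$-dimensional reflexive polytopes satisfy this condition if and only if $d\leq 9$. For large $d$ we show that the greatest real part of a root, over all $d$-dimensional reflexive polytopes, lies between $0.063\,d^2$ and $0.065\,d^2$. We also show, in every dimension, that the $\delta$-vector of a polytope satisfying the ``canonical line hypothesis'' is bounded by that of the cube. This settles three of the four conjectures of Heged\"us--Higashitani--Kasprzyk.
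\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope, with Ehrhart polynomial $L_P(m)=\abs{mP\cap\Z^d}$. Its \emph{$\delta$-vector} $(\delta_0,\ldots,\delta_d)$ is defined by
\begin{equation}\label{eq:delta}
L_P(z)=\sum_{j=0}^d\delta_j\binom{z+d-j}{d}.
\end{equation}
The $\delta_j$ are non-negative integers, with $\delta_0=1$, $\delta_1=\abs{P\cap\Z^d}-d-1$, and $\sum\delta_j=d!\vol(P)$, and $\delta_d$ counts the interior lattice points of $P$; see~\cite{BR}. We call $P$ \emph{reflexive} if, after a lattice translation, the origin is an interior point and the polar of $P$ is a lattice polytope. We shall use two theorems of Hibi. First, $P$ is reflexive if and only if $\delta_j=\delta_{d-j}$ for all $j$~\cite{Hib92}. Second, if $P$ has an interior lattice point then~\cite{Hib94}
\begin{equation}\label{eq:LBT}
1\leq\delta_1\leq\delta_j\qquad\text{for each }1\leq j\leq d-1.
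\end{equation}
Throughout we write $w=z+1/2$. When $P$ is reflexive, $L_P$ is an even or odd polynomial in $w$, according to the parity of $d$.

Matsui--Higashitani--Nagazawa--Ohsugi--Hibi~\cite{MHNOH} conjectured that the roots of the Ehrhart polynomial of a reflexive polytope satisfy the \emph{half-strip condition}
\begin{equation}\tag{HS}\label{eq:HS}
-\frac{d}{2}\leq\re z\leq\frac{d}{2}-1,
\end{equation}
that is, $\abs{\re w}\leq(d-1)/2$. Ohsugi--Shibata~\cite{OS} found a counterexample in dimension~$34$. Higashitani~\cite{Hig} and Heged\"us--Higashitani--Kasprzyk~\cite{HHK} proved~\eqref{eq:HS} for real roots and for $d\leq5$. The latter paper also gives a counterexample in dimension~$10$, and raises the possibility that there is none in smaller dimension. Our main result decides the conjecture in every dimension.

\begin{thm}[Half-strip condition]\label{thm:main}
Every $d$-dimensional reflexive polytope satisfies~\eqref{eq:HS} if and only if $d\leq9$. More precisely:
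\begin{enumerate}
\item\label{item:eight}
if $2\leq d\leq8$ then all roots satisfy $-\lfloor d/2\rfloor<\re z<\lfloor d/2\rfloor-1$;
\item\label{item:nine}
if $d=9$ then all roots satisfy $-9/2<\re z<7/2$;
\item\label{item:ten}
for each $d\geq10$ some $d$-dimensional reflexive polytope has a root with $\re z>d/2-1$.
\end{enumerate}
\end{thm}

\noindent
The case $d=1$ is trivial. The cases $d=6$ and~$7$ of~\eqref{item:eight} give~\cite[Conjecture~6.4]{HHK}. Non-negativity and symmetry of the $\delta$-vector are not enough when $d=8$~\cite{Hig}, and in~\S\ref{sec:eight} we make use of~\eqref{eq:LBT}. When $d=9$ this leaves one family of $\delta$-vectors, which we treat in~\S\ref{sec:nine} by an arithmetic argument. Part~\eqref{item:ten} is proved in~\S\ref{sec:ten}.

It is natural to ask what should replace~\eqref{eq:HS} in high dimensions. Let $\rho(d)$ be the greatest real part of a root of $L_P$, as $P$ ranges over the $d$-dimensional reflexive polytopes. Braun's bound~\cite{Bra} $\abs{w}\leq d(d-1/2)$ gives $\rho(d)<d^2$, and Ohsugi--Shibata~\cite{OS} showed that $\rho(126)>126$. In~\S\ref{sec:growth} we determine the order of growth, and the constant to within about three per cent.

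\begin{thm}\label{thm:growth}
We have
\[
0.063<\liminf_{d\to\infty}\frac{\rho(d)}{d^2}\leq\limsup_{d\to\infty}\frac{\rho(d)}{d^2}<0.065.
\]
\end{thm}

\noindent
The upper bound rests on a family of inequalities for the $\delta$-vector of any lattice polytope with an interior lattice point (Theorem~\ref{thm:super}).

\subsection*{The canonical line}
Following~\cite{HHK}, we call $P$ a \emph{CL-polytope} if all roots of $L_P$ have real part $-1/2$. The basic example is the cube $[-1,1]^d$, whose Ehrhart polynomial is $(2z+1)^d$. Denote its $\delta$-vector by $(B(d,0),\ldots,B(d,d))$. The following bounds were proved for $d\leq7$ in~\cite{HHK} and are Conjectures~6.1 and~6.2 there. A short proof is given in~\S\ref{sec:CL}.

\begin{thm}\label{thm:CL}
Let $P$ be a $d$-dimensional CL-polytope. Then $\abs{P\cap\Z^d}\leq3^d$, and $\delta_j\leq B(d,j)$ for all $j$. If $\delta_j=B(d,j)$ for some $0<j<d$ then $L_P(z)=(2z+1)^d$.
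\end{thm}

\section{Dimensions two to eight}\label{sec:eight}
We begin with an observation that will be used several times. If $P$ is reflexive then so is $P\times[-1,1]$, and
\begin{equation}\label{eq:product}
L_{P\times[-1,1]}(z)=(2z+1)L_P(z).
\end{equation}
Hence a root occurring in dimension $d$ occurs in all higher dimensions, and $\rho$ is non-decreasing.

\subsection{A criterion}
Braun~\cite{Bra} and Braun--Develin~\cite{BD} exclude roots by placing the summands of~\eqref{eq:delta} in a half-plane. We use a version of this idea adapted to palindromic $\delta$-vectors.

Let $P$ be reflexive of dimension $d\geq2$, and set $k=\lfloor d/2\rfloor$ and $a_j=j+1/2$. Define
\[
N(w):=(2w)^{d-2k}\prod_{j=0}^{k-1}(w^2-a_j^2),\qquad
c_j:=\begin{cases}(2j+1)\binom{2k-1}{k+j},&\text{when $d$ is even};\\[2pt]\binom{2k-1}{k+j},&\text{when $d$ is odd}.\end{cases}
\]
The quotient $\Phi(w):=L_P(w-1/2)/N(w)$ is a rational function of $w^2$, with $\Phi(\infty)$ finite and positive. Since
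\[
\prod_{\substack{0\leq l<k\\l\neq j}}(a_j^2-a_l^2)=(-1)^{k-1-j}\,\frac{(k-1-j)!\,(k+j)!}{2j+1},
\]
its partial fraction expansion is
\begin{equation}\label{eq:partial}
\Phi(w)=\Phi(\infty)+\frac{1}{(2k-1)!}\sum_{j=0}^{k-1}(-1)^{k-1-j}\frac{c_jL_P(j)}{w^2-a_j^2}.
\end{equation}
Writing $w=x+iy$ and taking imaginary parts gives
\begin{equation}\label{eq:E}
\im\Phi(w)=-\frac{2xy}{(2k-1)!}\,E(x,y),\qquad
E(x,y):=\sum_{j=0}^{k-1}\frac{(-1)^{k-1-j}c_jL_P(j)}{\big(y^2+(x-a_j)^2\big)\big(y^2+(x+a_j)^2\big)}.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $x_0\geq k-1/2$. If $E(x_0,y)>0$ for all $y>0$ then every root of $L_P$ satisfies $\abs{\re w}<x_0$.
\end{lemma}

\begin{proof}
The function $\im\Phi$ is harmonic on the quadrant $x>x_0$, $y>0$. It is negative on the vertical side, vanishes on the horizontal side, and tends to zero at infinity. Its upper limit at the corner is at most zero. Indeed, a pole occurs there only if $x_0=a_{k-1}$, and the corresponding term of~\eqref{eq:partial} has negative imaginary part throughout the quadrant. By the maximum principle $\im\Phi<0$ in the quadrant. Hence there is no root with $x\geq x_0$ and $y>0$.

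On the real ray $w>x_0$ the Cauchy--Riemann equations give $\Phi'=\partial_y\im\Phi\leq0$, so $\Phi\geq\Phi(\infty)>0$. The point $w=x_0$ is not a root either: this follows by continuity when $x_0>a_{k-1}$, and from $L_P(k-1)>0$ when $x_0=a_{k-1}$. The set of roots is invariant under $w\mapsto-w$ and $w\mapsto\overline{w}$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\eqref{item:eight}}
By~\eqref{eq:product} it is enough to consider $d=3$, $5$, $7$, and~$8$. We apply Lemma~\ref{lem:criterion} with $x_0=k-1/2$. Setting $Y=y^2>0$, the denominators in $E=E(x_0,y)$ are
\[
D_j=\big(Y+(k-1-j)^2\big)\big(Y+(k+j)^2\big).
\]
When $d=3$ we have $E=1/D_0>0$. When $d=5$ we have $L_P(1)\geq7$, and so
\[
E\geq\frac{7}{D_1}-\frac{3}{D_0}=\frac{4Y^2+8Y+28}{D_0D_1}>0.
\]

When $d=7$ we have $L_P(1)=8+\delta_1$ and $L_P(2)=36+8\delta_1+\delta_2$. Hence
\begin{align*}
E&=\frac{L_P(2)}{D_2}-\frac{5L_P(1)}{D_1}+\frac{10}{D_0}\\
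&=\frac{10(Y^4+6Y^3+45Y^2+40Y+2592)}{D_0D_1D_2}+(\delta_1-1)\frac{3Y^2+11Y+128}{D_1D_2}+\frac{\delta_2-1}{D_2},
\end{align*}
and this is positive by~\eqref{eq:LBT}.

When $d=8$ we have $L_P(1)=9+\delta_1$, $L_P(2)=45+9\delta_1+\delta_2$, and $L_P(3)=165+45\delta_1+9\delta_2+\delta_3$. Hence
\begin{align*}
\frac{E}{7}&=\frac{L_P(3)}{D_3}-\frac{5L_P(2)}{D_2}+\frac{9L_P(1)}{D_1}-\frac{5}{D_0}\\
&=\frac{30\,Q_8(Y)}{D_0D_1D_2D_3}+(\delta_1-1)\frac{9(Y^4+26Y^3+289Y^2+984Y+18000)}{D_1D_2D_3}\\
&\qquad+(\delta_2-1)\frac{4Y^2+88Y+324}{D_2D_3}+\frac{\delta_3-1}{D_3},
\end{align*}
where
\[
Q_8(Y)=Y^6+37Y^5+573Y^4+151Y^3-66074Y^2-65688Y+3801600.
\]
Since $65688Y\leq5000Y^2+250000$, we have $Q_8(Y)>573Y^4-71074Y^2+3551600$. As a quadratic in $Y^2$ the right-hand side has negative discriminant. Therefore $E>0$, as required.\qed

\section{Dimension nine}\label{sec:nine}
Let $P$ be a $9$-dimensional reflexive polytope. We must show that every root satisfies $\abs{\re w}<4$.

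\subsection{The general case}
Set $T=4y^2$ and
\[
D_0=(T+49)(T+81),\quad D_1=(T+25)(T+121),\quad D_2=(T+9)(T+169),\quad D_3=(T+1)(T+225).
\]
We have $L_P(1)=10+\delta_1$, $L_P(2)=55+10\delta_1+\delta_2$, and $L_P(3)=220+55\delta_1+10\delta_2+\delta_3$. Hence
\begin{equation}\label{eq:E9}
\frac{E(4,y)}{16}=\frac{L_P(3)}{D_3}-\frac{7L_P(2)}{D_2}+\frac{21L_P(1)}{D_1}-\frac{35}{D_0}=E_0+\sum_{j=1}^3(\delta_j-1)E_j,
\end{equation}
where $E_3=1/D_3$ and
\begin{align*}
E_2&=\frac{10}{D_3}-\frac{7}{D_2}=E_3+\frac{2T^2+20T+12114}{D_2D_3},\\
E_1&=\frac{55}{D_3}-\frac{70}{D_2}+\frac{21}{D_1}=\frac{6(T^4+44T^3+3934T^2-44484T+35433225)}{D_1D_2D_3},\\
E_0&=\frac{286}{D_3}-\frac{462}{D_2}+\frac{231}{D_1}-\frac{35}{D_0}=\frac{4\,Q_9(T)}{D_0D_1D_2D_3},
\end{align*}
with
\[
Q_9(T)=5T^6+506T^5+24519T^4-5173828T^3-472049149T^2-145489878T+1063066244625.
\]

\begin{prop}\label{prop:general9}
If $(\delta_1,\delta_2,\delta_3)\neq(1,1,1)$ then every root of $L_P$ satisfies $\abs{\re w}<4$.
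\end{prop}

\begin{proof}
For $T\geq0$ we have $E_2>E_3>0$. Also $E_1>0$, since $3934T^2-44484T+35433225$ has negative discriminant. By~\eqref{eq:LBT} at least one of $\delta_2$ and $\delta_3$ exceeds~$1$, so~\eqref{eq:E9} is at least
\[
E_0+E_3=\frac{21\,R(T)}{D_0D_1D_2D_3},
\]
where
\begin{align*}
R(T)&=T^6+118T^5+8319T^4-699020T^3-79216145T^2+144507702T+203358402225\\
&=(T-56)^2(T^4+230T^3+30943T^2+2045316T)\\
&\qquad+\big(52821999(T-56)^2-353539386(T-56)+17910407745\big).
\end{align*}
The final bracket is a quadratic in $T-56$ with negative discriminant. Hence $R(T)>0$ for $T\geq0$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Since $Q_9(64)<0$, the criterion fails for the remaining $\delta$-vectors
\begin{equation}\label{eq:exceptional}
(1,1,1,1,c,c,1,1,1,1),\qquad c\geq1.
\end{equation}
This reflects a real difficulty. Numerically, the polynomial~\eqref{eq:delta} for $c=51$ has a root near $3.54+4.00i$, which is outside the half-strip. We shall show that no polytope has so large a value of $c$.

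\subsection{Simplices and finite groups}\label{subsec:groups}
We recall a standard correspondence; see~\cite{BH}. To a lattice simplex with vertices $v_0,\ldots,v_d$ one attaches the finite group
\[
G=\Big\{x\in(\R/\Z)^{d+1}\ \Big|\ \sum x_i(v_i,1)\in\Z^{d+1}\Big\}.
\]
The \emph{age} of $x\in G$ is the sum of the fractional parts of the $x_i$, and $\delta_j$ is the number of elements of age $j$. Conversely, every finite subgroup of $(\R/\Z)^{d+1}$ whose elements all have integral age arises from a lattice simplex. Note that $\age(x)+\age(-x)$ is the number of non-zero coordinates of $x$.

Suppose that the simplex is reflexive, and let $g\in G$ be given by the barycentric coordinates $g_i$ of the interior lattice point. Every facet is at lattice distance one from that point, so $x_i/g_i$ is an integer whenever $\sum x_i(v_i,1)\in\Z^{d+1}$. Thus $g_i=1/q_i$ for some integers $q_i$, and $h:=\operatorname{lcm}\{q_i\}$ is both the order of $g$ and the exponent of $G$. The weights $\lambda_i:=h/q_i$ divide $h$ and sum to $h$.

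\begin{prop}\label{prop:arith}
If a lattice polytope has $\delta$-vector~\eqref{eq:exceptional} then $c\leq21$.
\end{prop}

\begin{proof}
The polytope is reflexive and has ten boundary lattice points, so it is a simplex. We have $\abs{G}=8+2c$ and $h\geq10$. Since $\age(jg)\leq j$, the four elements of age at most $3$ are $0$, $g$, $2g$, and $3g$. Hence $4\leq\age(4g)=4-\sum\lfloor4/q_i\rfloor$, and so $q_i\geq5$ for all $i$. In particular $g$, $2g$, and $3g$ have no zero coordinate. If $x\neq0$ has a zero coordinate then $x$ and $-x$ both have age at least $4$. We conclude that
\begin{equation}\label{eq:two_zeros}
\text{a non-zero element of $G$ has at most two zero coordinates.}
\end{equation}

We next determine $h$. For a prime $p\mid h$, apply~\eqref{eq:two_zeros} to $(h/p)g=(\lambda_i/p)_i$. This shows that $p$ divides at most two of the weights, and so $\prod\lambda_i\leq h^2$. Suppose that $h\geq30$. The concave function $\sum\log\lambda_i$ attains its minimum on the polytope $\{1\leq\lambda_i\leq h/5,\ \sum\lambda_i=h\}$ at a vertex. There at least nine coordinates equal $1$ or $h/5$, and since $4h/5+6\leq h$, at least four coordinates equal $h/5$. Hence $\prod\lambda_i\geq(h/5)^4>h^2$, a contradiction.

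Thus $h\leq29$, and each $\lambda_i\leq h/5$ lies in $\{1,\ldots,5\}$. At most two weights are even, at most two equal $3$, and at most two equal $5$. Now consider the identity $h-10=\sum(\lambda_i-1)$.
\begin{itemize}
\item If $25\leq h\leq29$ then at most one of $2$, $3$, $5$ divides $h$, so the sum is at most $8$.
\item If $20\leq h\leq24$ then the sum is at most $10$, and at most $6$ when $h=20$.
\item If $15\leq h\leq19$ then the sum is at most $6$, and at most $4$ unless $h=18$.
\item If $h\leq14$ then the sum is at most $2$, and is zero when $h$ is odd.
\end{itemize}
This leaves only $h=10$ and $h=12$.

Suppose that $G$ contains $(\Z/p)^2$ for a prime $p$. Each of the ten coordinates vanishes on at least one of its $p+1$ subgroups of order $p$. By~\eqref{eq:two_zeros} we have $10\leq2(p+1)$. Hence the Sylow $2$- and $3$-subgroups of $G$ are cyclic. If $G$ contained $(\Z/5)^3$ then the kernel of the first coordinate would contain $(\Z/5)^2$. Each of the other nine coordinates would vanish on one of its six subgroups of order $5$, contradicting~\eqref{eq:two_zeros}. Therefore $\abs{G}=12$ if $h=12$, and $\abs{G}\leq50$ if $h=10$.
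\end{proof}

\subsection{The remaining case}
Let $A(w):=\prod_{j=0}^9(w+a_j)$. Summing~\eqref{eq:delta}, the polynomial with $\delta$-vector~\eqref{eq:exceptional} is $F_{c-1}(w)/9!$, where
\[
F_\gamma(w):=\frac{A(w)-A(-w)}{10}+\gamma N(w).
\]
By Proposition~\ref{prop:arith}, the following result completes the proof of Theorem~\ref{thm:main}\eqref{item:nine}.

\begin{prop}
For each real $\gamma\in[0,20]$, every root of $F_\gamma$ satisfies $\abs{\re w}<4$.
\end{prop}

\begin{proof}
We have $\abs{A(w)}>\abs{A(-w)}$ when $\re w>0$, so the roots of $F_0$ are purely imaginary. The degree of $F_\gamma$ is constant and its roots vary continuously with $\gamma$. It is therefore enough to show that $F_\gamma(4+iy)\neq0$ for $y\geq0$ and $\gamma\in[0,20]$.

Suppose that $T=4y^2\geq100$. Then the first three terms of $Q_9(T)$ sum to more than $10^7\,T^3$, and the three negative terms sum to more than $-10^7\,T^3$. Hence $E_0>0$. By~\eqref{eq:E} and~\eqref{eq:E9}, $F_0/N$ is not real at $4+iy$, and so $F_\gamma(4+iy)\neq0$.

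Suppose that $T\leq100$. At $w=4+iy$ we have
\[
\abs{\frac{A(w)}{10N(w)}}^2=\frac{T+289}{T+64}\cdot\frac{T+361}{T+49}\cdot\frac{T+441}{T+25}\cdot\frac{T+529}{T+9}\cdot\frac{T+625}{T+1}\cdot\frac{T+729}{1600}.
\]
The first five fractions decrease with $T$, so this is at least
\[
\frac{389}{164}\cdot\frac{461}{149}\cdot\frac{541}{125}\cdot\frac{629}{109}\cdot\frac{725}{101}\cdot\frac{729}{1600}>24^2.
\]
Each ratio $\abs{w-a_j}/\abs{w+a_j}$ is less than $1$ and increases with $T$. Retaining those with $2\leq j\leq5$ gives
\[
\abs{\frac{A(-w)}{A(w)}}^2\leq\frac{109}{269}\cdot\frac{101}{325}\cdot\frac{101}{389}\cdot\frac{109}{461}<\frac{1}{100}.
\]
Hence $\abs{F_0/N}>24\cdot9/10>\gamma$, and again $F_\gamma(4+iy)\neq0$.
\end{proof}

\section{Dimensions ten and higher}\label{sec:ten}
\subsection{A family of reflexive simplices}
Let $p$ be an odd prime, let $r\geq1$, and set $n=pr$. Let $P_{p,r}$ be the $(n-1)$-dimensional simplex whose group $G$ is generated by
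\[
g=\frac1n(1,1,\ldots,1)\qquad\text{and}\qquad v=\frac1p(0,1,2,\ldots,n-1).
\]
For $r=1$ this corresponds to the familiar quotient of $\mathbb{P}^{p-1}$ by $\Z/p$ acting with distinct weights.

\begin{lemma}\label{lem:family}
The simplex $P_{p,r}$ is reflexive, and
\[
\sum_j\delta_jt^j=(1+t+\cdots+t^{n-1})+p(p-1)\,t^{r(p-1)/2}(1+t+\cdots+t^{r-1}).
\]
\end{lemma}

\begin{proof}
The elements of $G$ are the $ag+bv$ with $0\leq a<n$ and $0\leq b<p$. If $b=0$ then the age is $a$. If $b\neq0$, let $a'\in\{0,\ldots,r-1\}$ be the residue of $a$ modulo $r$. The coordinates are then $a'/n+l/p$, $0\leq l<p$, each occurring $r$ times, and so the age is $a'+r(p-1)/2$. This gives the $\delta$-vector, which is palindromic.
\end{proof}

\begin{example}
The simplex $P_{5,2}$ has $\delta$-vector~\eqref{eq:exceptional} with $c=21$, so Proposition~\ref{prop:arith} is sharp. The simplex $P_{11,1}$ has $\delta$-vector $(1,1,1,1,1,111,1,1,1,1,1)$.
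\end{example}

\subsection{Proof of Theorem~\ref{thm:main}\eqref{item:ten}}
If the Ehrhart polynomial of $P_{p,1}$ has a root with $\re w>x$ then, by~\eqref{eq:product}, condition~\eqref{eq:HS} fails in every dimension $d$ with $p-1\leq d\leq2x+1$. We shall establish the values of $x$ in Table~\ref{tab:cover}. These suffice. Indeed, if $d\geq46$ and $p$ is the largest prime not exceeding $d+1$, then $p\geq47$, and $d\leq2p-3$ by Bertrand's postulate.

\begin{table}[ht]
\caption{The Ehrhart polynomial of $P_{p,1}$ has a root with $\re w>x$.}\label{tab:cover}
\centering
\begin{tabular}{rccccccc}
\toprule
$p$&$11$&$13$&$17$&$19$&$23$&$31$&$\geq47$\\
\midrule
$x$&$5$&$7$&$17/2$&$21/2$&$29/2$&$23$&$p-2$\\
dimensions&$10$--$11$&$12$--$15$&$16$--$18$&$18$--$22$&$22$--$30$&$30$--$47$&$p-1$ to $2p-3$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{The primes $11$ and $13$}
For these primes $(p-1)!\,L_{P_{p,1}}(z)=f_p(z^2+z)$, where
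\begin{align*}
f_{11}(s)&=121s^5+110s^4+350548s^3+3803976s^2+10945440s+3628800,\\
f_{13}(s)&=169s^6+182s^5+1970332s^4+63677640s^3+685032192s^2+1472964480s+479001600.
\end{align*}
If all roots of a polynomial $L$ satisfy $\re z\leq m-1/2$, then each is at least as far from $m+iy$ as from $m-1+iy$. Hence $\abs{L(m+iy)}\geq\abs{L(m-1+iy)}$. We take $m=y=5$ when $p=11$, and $m=y=7$ when $p=13$. The values at $m+iy$ are on the left, and those at $m-1+iy$ are on the right:
\begin{align*}
f_{11}(5+55i)&=964343500+1340135500i,&f_{11}(-5+45i)&=-8735735900-12193443900i,\\
\abs{f_{13}(7+105i)}&<4.4\cdot10^{13},&\abs{f_{13}(-7+91i)}&>6.8\cdot10^{13}.
\end{align*}
The last two estimates come from
\begin{align*}
f_{13}(7+105i)&=206594966200-43681816651200i,\\
f_{13}(-7+91i)&=47792016449800-48897490278000i.
\end{align*}
In both cases the inequality fails, so there is a root with $\re w>m$.

\subsubsection*{The primes $p\geq17$}
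Set $d=p-1$. The binomial coefficient $\binom{z+d}{d}$ is the residue of $e^{zu}(1-e^{-u})^{-d-1}$ at $u=0$, as one sees by taking $1-e^{-u}$ as a coordinate. By~\eqref{eq:delta} and Lemma~\ref{lem:family}, the monic multiple of $L_{P_{p,1}}$ is therefore $\sum_l\binom{d}{l}m_lw^{d-l}$, where
\[
\sum_{l\geq0}m_l\frac{u^l}{l!}=\frac{1}{p^2}\left(\frac{\sinh(pu/2)}{\sinh(u/2)}+p(p-1)\right)\left(\frac{u/2}{\sinh(u/2)}\right)^p.
\]
The right-hand side is
\[
\left(1+\frac{p^2-1}{12p}\cdot\frac{u^2}{2}+\frac{(p^2-1)(3p^2-7)}{240p}\cdot\frac{u^4}{24}+\cdots\right)\left(1-\frac{p}{12}\cdot\frac{u^2}{2}+\frac{5p^2+2p}{240}\cdot\frac{u^4}{24}+\cdots\right),
\]
and so
\[
m_2=-\frac{1}{12p},\qquad m_4=\frac{3p^4-5p^3-8p^2+10p+7}{240p}>\frac{p^2(p-2)}{80}.
\]
Put $\alpha=-\binom d2m_2$ and $\beta=\binom d4m_4$, noting that $0<\alpha<p/24$. By Newton's identities the roots $w_j$ satisfy $\sum w_j^2=2\alpha$ and $\sum w_j^4=2\alpha^2-4\beta$.

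Let $x$ be as in Table~\ref{tab:cover}, and suppose that $\abs{\re w_j}\leq x$ for all $j$. If $w=a+ib$ with $\abs{a}\leq x$ then $2x^2+b^2-a^2\geq2\abs{ab}$, which says that $\re\big((w^2-2x^2)^2\big)\geq0$. Summing over the roots gives
\[
2\alpha^2-4\beta-8\alpha x^2+4dx^4\geq0.
\]
Since $4x^2>\alpha$ we obtain
\[
x^4>\frac{\beta}{d}>\frac{p^2(p-2)^2(p-3)(p-4)}{1920}.
\]
For $p=17$, $19$, $23$, $31$ the right-hand side exceeds $6100$, $13000$, $46000$, $318000$ respectively, whereas $x^4$ is less than $5300$, $12200$, $44300$, $280000$. For $p\geq47$ we have $p^2(p-3)(p-4)>1920(p-2)^2$, so the right-hand side exceeds $(p-2)^4=x^4$. In each case we have a contradiction.\qed

\section{The growth of the real parts}\label{sec:growth}
\subsection{An inequality for $\delta$-vectors}
Write $S_a:=\delta_0+\cdots+\delta_{a-1}$, with $S_0=0$.

\begin{thm}\label{thm:super}
Let $P$ be a $d$-dimensional lattice polytope with an interior lattice point. Then $S_a+S_b\leq S_{a+b}$ for all $a,b\geq0$ with $a+b\leq d+1$.
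\end{thm}

When the lattice points of $P$ affinely span $\Z^d$, this follows from the inequalities of Hofscheier--Katth\"an--Nill~\cite{HKN}, which extend those of Stanley~\cite{Sta}. We need it without that assumption, since the simplices $P_{p,r}$ do not satisfy it. Additive combinatorics was first applied to such inequalities by Stapledon~\cite{Stap}. We use the linear form of Kneser's theorem due to Hou--Leung--Xiang~\cite{HLX}; compare its use for successive minima in~\cite{Vem}. It states that if $M/K$ is a finite separable field extension, $V,V'\subseteq M$ are non-zero $K$-subspaces, and $W$ is the span of the products $vv'$, then
\begin{equation}\label{eq:kneser}
\dim W\geq\dim V+\dim V'-\dim H,
\end{equation}
where $H$ is the field $\{x\in M\mid xW\subseteq W\}$.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
We may assume that $a,b\geq1$. Let $R=\bigoplus R_j$ be the Ehrhart ring of $P$ over $\C$. It is a Cohen--Macaulay domain~\cite{Hoc}, and is finite over $\C[R_1]$. Hence there are $\theta_0,\ldots,\theta_d\in R_1$ such that $R$ is free over $\C[\theta]$, with $\delta_j$ basis elements in degree $j$. Let $K=\C(\theta)$, and let $M=K\otimes_{\C[\theta]}R$ be the field of fractions of $R$. Let $V_j\subseteq M$ be the $K$-span of $R_0+\cdots+R_j$. Then $\dim V_j=S_{j+1}$ and $V_iV_j\subseteq V_{i+j}$.

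We claim that the field $M':=K[R_1]$ is not contained in $V_{d-1}$. Let $\Lambda\subseteq\Z^{d+1}$ be the lattice generated by the exponents of the degree one monomials. Write $R=R'\oplus R''$, where $R'$ is spanned by the monomials with exponent in $\Lambda$, and $R''$ by the other monomials. This is a decomposition of graded $\C[\theta]$-modules. The ring $R'$ is the Ehrhart ring of $P$ with respect to a coarser lattice, and its field of fractions is $M'$. The interior lattice point of $P$ belongs to the coarser lattice, so a homogeneous basis of $R'$ has an element of degree $d$. Now $M'\cap V_{d-1}$ is spanned by the basis elements of $R'$ of degree less than $d$, and the claim follows.

Let $W$ be the span of $V_{a-1}V_{b-1}$. Then $1\in W\subseteq V_{a+b-2}\subseteq V_{d-1}$. By the claim there is some $y\in R_1$ with $yW\not\subseteq W$. Both $W$ and $W+yW\subseteq V_{a+b-1}$ are vector spaces over $H$, so~\eqref{eq:kneser} gives
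\[
S_{a+b}\geq\dim(W+yW)\geq\dim W+\dim H\geq S_a+S_b.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}
For a reflexive polytope $P$, let $\nu_P$ be the probability measure on $[0,2]$ with mass $\delta_j/S_{d+1}$ at $2j/d$. It is symmetric about~$1$. For any such symmetric measure $\nu$ define
\[
\widehat\nu(\zeta):=\int e^{(1-t)\zeta}\,d\nu(t)=\int\cosh\big((1-t)\zeta\big)\,d\nu(t).
\]
The polynomial $d!\binom{z+d-j}{d}$ is a product of $d$ factors $w+c$, where $\abs{c}<d$ and the constants $c$ sum to $d(d/2-j)$. For $w=d^2/(2\zeta)$ we have $\prod(1+c/w)=\exp\big((1-2j/d)\zeta+O(1/d)\big)$. Hence
\begin{equation}\label{eq:limit}
\frac{L_P(w-1/2)}{\vol(P)\,w^d}=\widehat{\nu}_P(\zeta)+O(1/d),\qquad w=\frac{d^2}{2\zeta},
\end{equation}
uniformly in $P$ and for $\zeta$ in any bounded set.

\begin{prop}\label{prop:disc}
Let $\nu$ be a weak limit of measures $\nu_P$, where the $P$ are reflexive and their dimensions tend to infinity. Then $\widehat\nu$ has no zero in the closed disc $\abs{\zeta}^2\leq7.7\re\zeta$.
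\end{prop}

\begin{proof}
Define $J(s):=\int\max\{s-t,0\}\,d\nu(t)$. We first show that $\Psi(s):=J(s)/s^2$ is non-decreasing on $(0,1]$. For each $P$ set $F(s)=S_{\lfloor sd/2\rfloor}/S_{d+1}$ and $J_P(s)=\int_0^sF$. Theorem~\ref{thm:super} gives $F(t)+F(s-t)\leq F(s)$ for $0\leq t\leq s\leq1$. Integrating in $t$ gives $2J_P(s)\leq sF(s)$, so $J_P(s)/s^2$ is non-decreasing. Since $F(s)=\nu_P[0,s-2/d]$, we have $J_P\to J$, and the assertion follows. In particular $\nu$ has no atom at $0$.

Let $\zeta=a+ib$ lie in the disc. By conjugation we may assume that $b\geq0$, and $\widehat\nu$ is positive on the real axis, so we take $a,b>0$. If $\nu[0,1)=0$ then $\widehat\nu\equiv1$, so we also assume that $\nu[0,1)>0$. Set
\[
\varphi(t):=\im\cosh\big((1-t)\zeta\big)=\sinh\big((1-t)a\big)\sin\big((1-t)b\big).
\]
Then $\im\widehat\nu(\zeta)=2\int_{[0,1)}\varphi\,d\nu$, and we shall show that this is positive. When $b\leq\pi$ this is clear, because $\varphi>0$ on $(0,1)$.

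Suppose that $b>\pi$, and let $\theta=\arg\zeta\in(0,\pi/2)$. The inequality defining the disc gives $a>1.6$ and $b\leq3.85\sin2\theta$. Hence $\sin2\theta>0.8$, so $0.92<2\theta<2.22$. Moreover, the principal arguments of $1\pm e^{-2\zeta}$ are less than $0.041$ in absolute value. We draw two conclusions.

First, maximising over $\theta$ gives
\[
b-\theta\leq3.85\sin2\theta-\theta\leq\tfrac12\sqrt{7.7^2-1}-\tfrac12\arccos(1/7.7)<3.098.
\]
The argument $b-\theta+\arg(1-e^{-2\zeta})$ of $\sinh(\zeta)/\zeta$ therefore lies in $(0,\pi)$. Since $\varphi(1)=\varphi'(1)=0$, integration by parts gives
\begin{equation}\label{eq:uniform}
\int_0^1\varphi''(s)s^2\,ds=2\int_0^1\varphi(t)\,dt=2\im\frac{\sinh\zeta}{\zeta}>0.
\end{equation}

Second, the continuous argument of $\zeta^2\cosh(u\zeta)$ is strictly increasing for $u\in[0,1]$, since for $u>0$ its derivative is
\[
\im\big(\zeta\tanh(u\zeta)\big)=\frac{b\sinh2ua+a\sin2ub}{\cosh2ua+\cos2ub}>0.
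\]
It starts at $2\theta\in(0,\pi)$ and ends at $2\theta+b+\arg(1+e^{-2\zeta})\in(\pi,2\pi)$. As $\varphi''(s)=\im\big(\zeta^2\cosh((1-s)\zeta)\big)$, there is some $s_0\in(0,1)$ with $\varphi''<0$ on $(0,s_0)$ and $\varphi''>0$ on $(s_0,1)$.

Finally, $\varphi(t)=\int_t^1(s-t)\varphi''(s)\,ds$, and so
\[
\int_{[0,1)}\varphi\,d\nu=\int_0^1\varphi''(s)J(s)\,ds=\int_0^1\varphi''(s)s^2\big(\Psi(s)-\Psi(s_0)\big)\,ds+\Psi(s_0)\int_0^1\varphi''(s)s^2\,ds.
\]
The first integrand on the right is non-negative, and so is the last term by~\eqref{eq:uniform}. Both terms vanish only if $\Psi\equiv0$ on $(0,1)$, which would force $\nu[0,1)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
Suppose that for infinitely many $d$ there is a $d$-dimensional reflexive polytope $P$ with a root satisfying $\re w\geq d^2/15.4$. The points $\zeta=d^2/(2w)$ then lie in the disc of Proposition~\ref{prop:disc}. Pass to a subsequence along which both $\zeta$ and $\nu_P$ converge. By~\eqref{eq:limit} the limit point is a zero of $\widehat\nu$, a contradiction. Hence $\limsup\rho(d)/d^2\leq1/15.4<0.065$.

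For the lower bound consider $P=P_{11,r}$ as $r\to\infty$. By Lemma~\ref{lem:family}, $\nu_P$ converges to the mixture $\nu$ of the uniform measures on $[0,2]$ and on $[10/11,12/11]$, with weights $1/11$ and $10/11$. Thus
\[
\widehat\nu(\zeta)=\frac{f(\zeta)}{11\zeta},\qquad\text{where }f(\zeta)=\sinh\zeta+110\sinh(\zeta/11).
\]
Let $\zeta_0=4.830+3.868i$. To two decimal places,
\[
\sinh\zeta_0=-46.80-41.58i,\qquad110\sinh(\zeta_0/11)=46.82+41.60i,\qquad f'(\zeta_0)=-36.50-40.02i.
\]
Hence $\abs{f(\zeta_0)}<0.045$ and $\abs{f'(\zeta_0)}>54$. Also $\abs{f''}<70$ on the disc $\abs{\zeta-\zeta_0}\leq10^{-3}$. Comparing $f$ with $f'(\zeta_0)(\zeta-\zeta_0)$, Rouch\'e's theorem shows that $f$ has a zero $\zeta_*$ in this disc. Since $\re\big(1/(2\zeta_0)\big)>0.06307$, we have
\[
\kappa:=\re\frac{1}{2\zeta_*}>0.06305.
\]
By~\eqref{eq:limit} and Hurwitz's theorem, the Ehrhart polynomial of $P_{11,r}$ has a root with $w/d^2\to1/(2\zeta_*)$, where $d=11r-1$. Because $\rho$ is non-decreasing, $\liminf\rho(d)/d^2\geq\kappa$.\qed

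\section{CL-polytopes in all dimensions}\label{sec:CL}
\begin{proof}[Proof of Theorem~\ref{thm:CL}]
Pairing conjugate roots and using $L_P(0)=1$, we can write
\[
L_P(z)=(2z+1)^{d-2k}\prod_{l=1}^{k}\frac{(2z+1)^2+4b_l^2}{1+4b_l^2},\qquad k=\lfloor d/2\rfloor,\quad b_l\in\R.
\]
Expanding gives $L_P(z)=\sum_{l=0}^k\tau_l(2z+1)^{d-2l}$, where $\tau_l\geq0$ and $\sum\tau_l=1$. In particular $L_P(1)\leq3^d$.

Let $B_n(t)=\sum_jB(n,j)t^j$, so that $\sum_{m\geq0}(2m+1)^nt^m=B_n(t)/(1-t)^{n+1}$. Then
\[
\sum_j\delta_jt^j=\sum_{l=0}^k\tau_l(1-t)^{2l}B_{d-2l}(t).
\]
Applying $2t\frac{d}{dt}+1$ to the generating series gives the usual recurrence
\[
B(n,j)=(2j+1)B(n-1,j)+(2n-2j+1)B(n-1,j-1).
\]
Hence $(1+t)B_{n-1}\leq B_n$ coefficientwise, with strict inequality in degrees $0<j<n$. For $l\geq1$ it follows that, coefficientwise,
\[
(1-t)^{2l}B_{d-2l}\leq(1+t)^{2l}B_{d-2l}\leq(1+t)B_{d-1}\leq B_d,
\]
and the last inequality is strict in degrees $0<j<d$. Therefore $\delta_j\leq B(d,j)$, and equality for some $0<j<d$ forces $\tau_0=1$.
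\end{proof}

\section{Open questions}
We have not shown that $\rho(d)/d^2$ converges. The proof of Theorem~\ref{thm:growth} places its limit points between $\kappa\approx0.0631$ and $1/15.4\approx0.0649$, and it would be interesting to know whether the simplices $P_{11,r}$ are asymptotically extremal. Our methods also leave open the remaining conjecture of~\cite{HHK}, which predicts that $\vol(P)\geq2^d$ whenever $P$ is reflexive and $L_P$ has only real roots.

\end{document}
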